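\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tcH}{\widetilde{\mathcal{H}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sM}{\sigma^M}
\newcommand{\rM}{\rho^M}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

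\begin{document}

\title{Quantum wreath products and wreath modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Nakano and Xiang found five conditions under which $M^{\otimes d}\otimes N$ is a module over a quantum wreath product $B\wr\cH(d)$, where $M$ is a $B$-module and $N$ is a module over a twisted Hecke algebra.
Their proof runs a double induction through a family of commutative diagrams.
We observe that the five conditions are the coefficients of the defining relations of $B\wr\cH(d)$, evaluated in the Hecke algebra with coefficients in $\End(M^{\otimes d})$.
Their theorem, including the characterization of ground modules, then follows from the presentation.
No PBW basis is needed, and the parameters need not act by scalars.
We also show that the action on one module, the regular one, already forces the five conditions, whereas the action on an arbitrary single $N$ does not.
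\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum Wreath Products}
Lai, Nakano and Xiang \cite{LNX24} defined \emph{quantum wreath products} in order to treat many Hecke-like algebras at once.
Related families occur in the work of Wan and Wang \cite{WW08}, Savage \cite{S20}, Rosso and Savage \cite{RS20}, and Elias \cite{E22}; see \cite{Mi26} for a categorical version of the definition.

One starts from an algebra $B$ over a commutative ring $K$, elements $S,R\in B\otimes B$, and maps $\sigma,\rho\in\End_K(B\otimes B)$.
The algebra $A=B\wr\cH(d)$ is obtained from $B^{\otimes d}$ by adjoining generators $H_1,\dots,H_{d-1}$ that obey braid, quadratic and wreath relations (Section~\ref{sec:QWP}).
In this way one obtains, among others:
\begin{enumerate}[(A)]
\item the Yokonuma--Hecke algebras and the modified Ariki--Koike algebras;
\item the affine Hecke algebra of $\mathrm{GL}_d$ and its pro-$p$ relatives \cite{LM25,BL26};
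\item the Hu algebras \cite{Hu02}, which arise from Hecke algebras of type D.
\end{enumerate}

\subsection{Wreath Modules}
For an ordinary wreath product, a $B$-module $M$ and a $\Sigma_d$-module $N$ combine into a module $M^{\otimes d}\otimes N$; see \cite{CT03}.
The main theorem of \cite{LNX25} is the quantum counterpart of this construction.

Fix a $B$-module $M$, two maps $\sM,\rM\in\End_K(M\otimes M)$, and two scalars $\chi(S),\chi(R)\in K$.
Write $\sM_i,\rM_i$ for these maps acting on the factors $i,i+1$ of $M^{\otimes d}$, and $l_b$ for the action of $b\in B^{\otimes d}$.
The \emph{twisted Hecke algebra} $\tcH=\tcH^\chi_d$ is the $K$-algebra with generators $h_1,\dots,h_{d-1}$, the braid relations of type A, and the relations $h_i^2=\chi(S)h_i+\chi(R)$.
For an $\tcH$-module $N$ put $M\wr N:=M^{\otimes d}\otimes N$.
In \cite{LNX25} an action on this space is proposed by the formula
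\begin{equation}\label{eq:action}
(bH_w)\cdot(m\otimes n)=\alpha_{MN}(b\otimes w\otimes m\otimes n)
\qquad(b\in B^{\otimes d},\ w\in\Sigma_d,\ m\in M^{\otimes d},\ n\in N),
\end{equation}
where $\alpha_{MN}$ is built from a recursively defined structure map $\tau^M$ (Section~\ref{sec:tau}).
We say that \emph{$M\wr N$ is an $A$-module} if it has an $A$-module structure satisfying \eqref{eq:action}.
One calls $M$ a \emph{ground module} if $\tau^M$ is compatible with the multiplication of $A$, in the sense of Definition~\ref{def:ground}.

By \emph{Conditions} (M) we mean the following equations from \cite{LNX25}, for all $b\in B^{\otimes d}$ and $1\le i<d$:
\begin{gather}
\sM_il_b=l_{\sigma_i(b)}\sM_i,
\qquad
\rM_il_b=l_{\sigma_i(b)}\rM_i+l_{\rho_i(b)},
\tag{M2}\label{M2}\\
\chi(S)(\sM_i)^2+\rM_i\sM_i+\sM_i\rM_i=l_{S_i}\sM_i,
\qquad
\chi(R)(\sM_i)^2+(\rM_i)^2=l_{S_i}\rM_i+l_{R_i},
\tag{M4}\label{M4}
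\end{gather}
together with the following, for all ordered pairs $(i,j)$ with $|i-j|=1$ (there are none if $d=2$):
\begin{gather}
\sM_i\sM_j\sM_i=\sM_j\sM_i\sM_j,
\qquad
\rM_i\sM_j\sM_i=\sM_j\sM_i\rM_j,
\tag{M5}\label{M5}\\
\rM_i\sM_j\rM_i=\chi(S)\sM_j\rM_i\sM_j+\rM_j\rM_i\sM_j+\sM_j\rM_i\rM_j,
\tag{M6}\label{M6}\\
\rM_i\rM_j\rM_i+\chi(R)\sM_i\rM_j\sM_i=\rM_j\rM_i\rM_j+\chi(R)\sM_j\rM_i\sM_j.
\tag{M7}\label{M7}
\end{gather}

\begin{mainthm}[Proposition~\ref{prop:Phi}, Theorems~\ref{thm:ground} and~\ref{thm:wreath}]\label{thmA}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Conditions \textup{(M)} hold.
\item There is an algebra homomorphism
\[
\Phi:A\to\End_K(M^{\otimes d})\otimes\tcH,
\qquad
b\mapsto l_b\otimes1,
\qquad
H_i\mapsto\sM_i\otimes h_i+\rM_i\otimes1.
\]
\item $M$ is a ground module.
\item $M\wr N$ is an $A$-module for every $\tcH$-module $N$.
\item $M\wr N$ is an $A$-module for the regular module $N=\tcH$.
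\end{enumerate}
\end{mainthm}

Theorem A of \cite{LNX25} is the conjunction of Theorems 4.3.2 and 5.1.1 there, which are (a)$\Leftrightarrow$(c) and (c)$\Rightarrow$(d), respectively.
It is stated under the assumptions that $A$ has a PBW basis and that $S,R$ act on $M\otimes M$ by $\chi(S),\chi(R)$.
We use neither assumption.
The proof passes through (b), from which the other four statements can be read off.

\begin{rmk}
The introduction of \cite{LNX25} words the theorem as an equivalence for a module $N$ fixed in advance.
Its ``only if'' part has to be understood as in (d) or (e), since it fails for some simple modules $N$ (Example~\ref{ex:counter}).
For a fixed $N$, Theorem~\ref{thm:wreath} gives the exact criterion, and Proposition~\ref{prop:single} gives a class of modules for which the literal wording is correct.
\end{rmk}

\subsection{Comparison with Earlier Work}
\subsubsection{The Original Proof}
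In \cite{LNX25}, Conditions (M) are likened to the ambiguities in the diamond lemma of Elias \cite{E22}, and their sufficiency is proved by a variant of the grand loop argument of \cite{LNX24}.
There are four stages: independence of $\tau^M$ from a choice of reduced words, an induction for one family of diagrams, a double induction for a second family, and a diagram chase for associativity \cite[\S\S7.1--7.2]{LNX25}.
The theorem is used in \cite{BL26,LNX26}, and we know of no other proof in the literature.

Arguments of this kind serve to prove linear independence in an algebra given by a presentation.
Constructing a module only requires a map \emph{out of} the algebra, and the homomorphism $\Phi$ replaces all four stages.
What remains is the expansion of three short products.
We quote two classical facts, Matsumoto's theorem and the basis theorem for $\tcH$, and the second is needed only for the necessity of Conditions (M).

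\subsubsection{Sources of the Ideas}
Conditions (M), the map $\tau^M$ and the notion of a ground module are due to \cite{LNX25}.
The three expansions also appear, in terms of $\tau^M$, in \cite[\S\S7.1.1--7.1.3]{LNX25}, where they give necessity and start the argument for sufficiency.
Operators of the shape $\sigma_i\otimes h_i+\rho_i\otimes1$ are familiar from affine Hecke algebras; see \cite{KMS95} and \cite[\S3.4]{LNX25}.
Verifying defining relations on a tensor product with a Hecke algebra is a standard method, used for instance in \cite[Proposition 3.8]{RS20}.
Our contribution is the observation that this method proves the whole theorem, because $\tau^M$ and its diagrams only record products in $\End_K(M^{\otimes d})\otimes\tcH$.

\section{Basic Definitions and a Motivating Example}

\subsection{Quantum Wreath Products}\label{sec:QWP}
Unadorned tensor products are over $K$.
Algebras, homomorphisms and modules are unital, and modules are left modules.
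Fix $d\ge2$ and put $\cB:=B^{\otimes d}$ and $\cM:=M^{\otimes d}$.
A subscript $i$ on $S,R,\sigma$ or $\rho$ places it in the factors $i,i+1$ of $\cB$.

\begin{Def}[\cite{LNX24}]
The algebra $A=B\wr\cH(d)$ is the quotient of the free product of $\cB$ and $K\langle H_1,\dots,H_{d-1}\rangle$ by the relations
\begin{align}
H_ib&=\sigma_i(b)H_i+\rho_i(b)&&(b\in\cB),\label{eq:WR}\\
H_i^2&=S_iH_i+R_i,\label{eq:QR}\\
H_iH_jH_i&=H_jH_iH_j&&(|i-j|=1),\label{eq:BR}\\
H_iH_j&=H_jH_i&&(|i-j|>1).\label{eq:CR}
\end{align}
\end{Def}

Let $s_i=(i,i+1)\in\Sigma_d$.
Any two reduced words for $w\in\Sigma_d$ are connected by braid moves (Matsumoto's theorem, \cite[Theorem 1.2.2]{GP00}).
Hence the products $H_w\in A$ and $h_w\in\tcH$ along a reduced word for $w$ are well defined.

\subsection{The Regular Module}
The following case suggests the proof.
Suppose that $S$ and $R$ are the scalars $\chi(S)$ and $\chi(R)$, and that $b\otimes h_w\mapsto bH_w$ identifies $\cB\otimes\tcH$ with $A$, as it does for the affine Hecke algebra.
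By \eqref{eq:WR}, left multiplication by $H_i$ is then the operator $\sigma_i\otimes h_i+\rho_i\otimes1$.
So the regular representation of $A$ factors through $\End_K(\cB)\otimes\tcH$.
We now put $\cM$ in the place of $\cB$.

\section{Twisted Hecke Algebras}

\subsection{Operator Coefficients}
Let $\cE:=\End_K(\cM)\otimes\tcH$ be the tensor product of algebras.
We abbreviate $f\otimes h$ to $fh$, so that operators on $\cM$ commute with elements of $\tcH$.
For every $\tcH$-module $N$, the algebra $\cE$ acts on $\cM\otimes N$ by $(fh)(m\otimes n)=f(m)\otimes hn$.

The basis theorem for Hecke algebras says that $\tcH$ is a free $K$-module with basis $\{h_w\}_{w\in\Sigma_d}$, for any commutative ring $K$ and any $\chi(S),\chi(R)\in K$ \cite[Theorem 4.4.6]{GP00}.
An element $X=\sum_wf_wh_w$ of $\cE$ sends $m\otimes1\in\cM\otimes\tcH$ to $\sum_wf_w(m)\otimes h_w$.
Therefore
\begin{equation}\label{eq:faithful}
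X=0
\iff f_w=0\text{ for all }w
\iff X(m\otimes1)=0\text{ for all }m\in\cM.
\end{equation}

\subsection{The Homomorphism $\Phi$}
Put
\[
T_i:=\sM_ih_i+\rM_i\in\cE.
\]
If $|i-j|>1$, then $T_iT_j=T_jT_i$, because the operators involved act on disjoint factors of $\cM$ and $h_ih_j=h_jh_i$.
The failure of the other three relations of $A$ is measured by the \emph{defects}
\[
D_i(b):=T_il_b-l_{\sigma_i(b)}T_i-l_{\rho_i(b)},
\qquad
D_{ii}:=T_i^2-l_{S_i}T_i-l_{R_i},
\qquad
D_{ij}:=T_iT_jT_i-T_jT_iT_j,
\]
where $b\in\cB$ and $|i-j|=1$.
By the presentation of $A$, the homomorphism $\Phi$ of Theorem~\ref{thmA}(b) exists if and only if all the defects are zero.

\begin{prop}\label{prop:Phi}
All the defects are zero if and only if Conditions \textup{(M)} hold.
\end{prop}

\begin{proof}
Multiply out, using $h_i^2=\chi(S)h_i+\chi(R)$. First,
\begin{align*}
D_i(b)&=\big(\sM_il_b-l_{\sigma_i(b)}\sM_i\big)h_i
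+\big(\rM_il_b-l_{\sigma_i(b)}\rM_i-l_{\rho_i(b)}\big),\\
D_{ii}&=\big(\chi(S)(\sM_i)^2+\rM_i\sM_i+\sM_i\rM_i-l_{S_i}\sM_i\big)h_i
+\big(\chi(R)(\sM_i)^2+(\rM_i)^2-l_{S_i}\rM_i-l_{R_i}\big).
\end{align*}
The vanishing of these coefficients is \eqref{M2} and \eqref{M4}.
Next, for $|i-j|=1$,
\begin{align*}
T_iT_jT_i={}&\sM_i\sM_j\sM_i\,h_ih_jh_i
+\rM_i\sM_j\sM_i\,h_jh_i
+\sM_i\sM_j\rM_i\,h_ih_j
+\rM_i\sM_j\rM_i\,h_j\\
&+\big(\chi(S)\sM_i\rM_j\sM_i+\rM_i\rM_j\sM_i+\sM_i\rM_j\rM_i\big)h_i
+\big(\rM_i\rM_j\rM_i+\chi(R)\sM_i\rM_j\sM_i\big).
\end{align*}
Subtracting the same expression with $i$ and $j$ interchanged gives $D_{ij}$.
The vanishing of the coefficients of $h_ih_jh_i=h_jh_ih_j$ and of $h_jh_i$ is \eqref{M5}, that of $h_j$ is \eqref{M6}, and that of $1$ is \eqref{M7}.
The remaining coefficients, of $h_ih_j$ and $h_i$, give the second equation of \eqref{M5} and the equation \eqref{M6} for the pair $(j,i)$.
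Thus Conditions (M) make the defects vanish, and the converse holds by \eqref{eq:faithful}.
\end{proof}

This proves (a)$\Leftrightarrow$(b) in Theorem~\ref{thmA}, and it is the only computation we need.

\section{The Ground Modules}

\subsection{The Structure Map $\tau^M$}\label{sec:tau}
We recall the definitions of \cite[\S\S1.2, 4.2]{LNX25}.
A \emph{choice map} $r$ selects a reduced word $r(w)$ for each $w\in\Sigma_d$, in such a way that $r(w)=s_i\,r(s_iw)$ whenever $r(w)$ begins with $s_i$.
Fix any choice map.

The structure map is a $K$-linear map $\tau^M:K\Sigma_d\otimes\cM\to\cM\otimes\tcH$.
Once $\tau^M(w\otimes-)$ is known, let $w*{}$ denote the following endomorphism of $\cM\otimes N$, for any $\tcH$-module $N$ with action map $\alpha_N$:
\[
w*(m\otimes n):=(\id\otimes\alpha_N)\big(\tau^M(w\otimes m)\otimes n\big).
\]
In this notation, $\tau^M$ is defined by
\begin{gather}
\tau^M(1\otimes m)=m\otimes1,
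\qquad
\tau^M(s_i\otimes m)=\sM_i(m)\otimes h_i+\rM_i(m)\otimes1,\label{eq:tau1}\\
\tau^M(w\otimes m)=s_i*\tau^M(x\otimes m)
\qquad\text{if }r(w)=s_i\,r(x),\ x\ne1,\label{eq:tau2}
\end{gather}
and the map in \eqref{eq:action} is
\begin{equation}\label{eq:alpha}
\alpha_{MN}(b\otimes w\otimes m\otimes n)=l_b\big(w*(m\otimes n)\big).
\end{equation}
Let $T_{r(w)}\in\cE$ be the product of the $T_i$ along the word $r(w)$.
The next lemma does not assume Conditions (M).

\begin{lem}\label{lem:tau}
We have $\tau^M(w\otimes m)=T_{r(w)}(m\otimes1)$, and $w*{}$ is the action of $T_{r(w)}$ on $\cM\otimes N$.
\end{lem}

\begin{proof}
By \eqref{eq:tau1}, $s_i*{}$ is the action of $T_i$.
So \eqref{eq:tau2} reads $\tau^M(w\otimes m)=T_i\,\tau^M(x\otimes m)$, and iterating gives the first claim.
The second follows because $(\id\otimes\alpha_N)(X(m\otimes1)\otimes n)=X(m\otimes n)$ for all $X\in\cE$; indeed, for $X=fh$ both sides are $f(m)\otimes hn$.
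\end{proof}

\subsection{Ground Modules over the Base Algebra}

\begin{Def}[{\cite[Definition 4.3.1]{LNX25}}]\label{def:ground}
We call $M$, with the data $\sM,\rM,\chi$, a \emph{ground module} if $\tau^M$ does not depend on $r$ and the following hold for all $w,x\in\Sigma_d$, $b\in\cB$ and $m\in\cM$:
\begin{align}
\tau^M(w\otimes bm)&=\sum\nolimits_g l_{b_g}\tau^M(g\otimes m)
&&\text{whenever }H_wb=\sum\nolimits_gb_gH_g,\tag{WB}\label{WB}\\
w*\tau^M(x\otimes m)&=\sum\nolimits_g l_{c_g}\tau^M(g\otimes m)
&&\text{whenever }H_wH_x=\sum\nolimits_gc_gH_g.\tag{WW}\label{WW}
\end{align}
Here $g$ runs over $\Sigma_d$, and $b_g,c_g\in\cB$.
\end{Def}

When $A$ has a PBW basis, the expansions on the right exist and are unique, and these equations are the two diagrams (WB) and (WW) of \cite{LNX25} evaluated on elements.

\begin{thm}\label{thm:ground}
$M$ is a ground module if and only if $\Phi$ exists, that is, if and only if Conditions \textup{(M)} hold.
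\end{thm}

\begin{proof}
By Lemma~\ref{lem:tau}, \eqref{WB} and \eqref{WW} are the equations
\begin{equation}\label{eq:inE}
T_{r(w)}\,l_b=\sum\nolimits_gl_{b_g}T_{r(g)},
\qquad
T_{r(w)}T_{r(x)}=\sum\nolimits_gl_{c_g}T_{r(g)},
\end{equation}
evaluated at $m\otimes1$.

Suppose that $\Phi$ exists.
Then $T_{r(w)}=\Phi(H_w)$, so $\tau^M$ does not depend on $r$.
Applying $\Phi$ to the expansions of $H_wb$ and $H_wH_x$ gives \eqref{eq:inE}.

Conversely, for a ground module the equations \eqref{eq:inE} hold in $\cE$, by \eqref{eq:faithful}.
Applied to the expansions \eqref{eq:WR} and \eqref{eq:QR}, they say that $D_i(b)=0$ and $D_{ii}=0$.
If $|i-j|=1$, then $s_js_i$ has only one reduced word, so the expansion $H_{s_i}H_{s_js_i}=H_{s_is_js_i}$ gives $T_iT_jT_i=T_{r(s_is_js_i)}$.
The right side is symmetric in $i$ and $j$.
Hence $D_{ij}=0$, and $\Phi$ exists.
\end{proof}

The converse did not use the independence of $r$, so that requirement can be dropped from Definition~\ref{def:ground}.

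\section{The Wreath Modules}

\subsection{The Action on $M\wr N$}

\begin{thm}\label{thm:wreath}
Let $N$ be an $\tcH$-module.
Then $M\wr N$ is an $A$-module if and only if all the defects annihilate $\cM\otimes N$.
In particular, Conditions \textup{(M)} are sufficient for every $N$, and they are necessary for $N=\tcH$.
\end{thm}

\begin{proof}
By \eqref{eq:alpha} and Lemma~\ref{lem:tau}, formula \eqref{eq:action} asks that $bH_w$ act as $l_bT_{r(w)}$.
Since $H_w$ is the product of the $H_i$ along $r(w)$, this is the same as asking that $b$ act as $l_b$ and $H_i$ as $T_i$.
By the presentation of $A$, such an action exists if and only if the defects act as zero.
The last sentence follows from Proposition~\ref{prop:Phi} and \eqref{eq:faithful}.
\end{proof}

This gives (a)$\Rightarrow$(d) and (e)$\Rightarrow$(a).
As (d)$\Rightarrow$(e) is trivial, the proof of Theorem~\ref{thmA} is complete.

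\begin{rmk}
We used the form of $\cM$ only to know that $\sM_i,\rM_i$ commute with $\sM_j,\rM_j$ for $|i-j|>1$.
Theorem~\ref{thmA} therefore holds for any $\cB$-module $\cM$ and any operators with this property.
This covers the cuspidal modules of \cite[\S6.8]{LNX25}.
\end{rmk}

\subsection{The Converse for a Single Module}
A small module $N$ may be annihilated by defects that are not zero.

\begin{exa}\label{ex:counter}
Take $K=B=M=\QQ$, $S=\chi(S)=0$, $R=\chi(R)=1$, $\sigma=\id$ and $\rho=0$.
Then $A$ and $\tcH$ are both $\QQ\Sigma_d$, and all the standing assumptions of \cite{LNX25} hold.
Let $\sM=2$ and $\rM=-1$, and let $N$ be the trivial module.
Each $T_i=2h_i-1$ acts on $\cM\otimes N$ as the identity, so $M\wr N$ is an $A$-module, namely the trivial one.
However, the second equation of \eqref{M4} reads $5=1$.
\end{exa}

Let $\tcH'$ be the subalgebra of $\tcH$ generated by $h_1$ if $d=2$, and by $h_1,h_2$ if $d\ge3$.

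\begin{prop}\label{prop:single}
Suppose that $K$ is a field and that $N$ is an $\tcH$-module on which $\tcH'$ acts faithfully.
Then $M\wr N$ is an $A$-module if and only if Conditions \textup{(M)} hold.
\end{prop}

\begin{proof}
Only necessity is left to prove.
Over a field the map $\End_K(\cM)\otimes\End_K(N)\to\End_K(\cM\otimes N)$ is injective, so $\End_K(\cM)\otimes\tcH'$ acts faithfully on $\cM\otimes N$.
This algebra contains $D_1(b)$, $D_{11}$ and, if $d\ge3$, $D_{12}$.
These defects are therefore zero by Theorem~\ref{thm:wreath}.
Their coefficients give \eqref{M2} and \eqref{M4} for $i=1$, and \eqref{M5}--\eqref{M7} for $\{i,j\}=\{1,2\}$.
Cyclically permuting the tensor factors of $\cB$ and $\cM$ turns these equations into those with the other indices.
\end{proof}

\subsection{Induced Modules}
The one remaining diagram chase in \cite[\S7]{LNX25} proves the first assertion of Theorem 5.2.2 there.
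It too follows from the existence of $\Phi$.

\begin{cor}
If $M$ is a ground module, there is a homomorphism of $A$-modules $A\otimes_{\cB}\cM\to M\wr\tcH$ with $H_w\otimes m\mapsto\tau^M(w\otimes m)$.
\end{cor}

\begin{proof}
The map $m\mapsto m\otimes1$ is $\cB$-linear, so it extends to the $A$-linear map $a\otimes m\mapsto\Phi(a)(m\otimes1)$.
Now apply Lemma~\ref{lem:tau}.
\end{proof}

\end{document}
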